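\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

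\begin{document}

\title[Uniform heat kernel expansions]{Uniform heat kernel expansions for Kohn Laplacians on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a possibly non-compact CR manifold of dimension $2n+d$ and CR codimension $d$, and let $L$ be a Hermitian CR line bundle on $X$. Under condition $Y(q)$, we expand the heat kernel at time $t/k$ of the Kohn Laplacian on $L^k$-valued $(0,q)$-forms to all orders in $1/k$. After $N$ terms the normalized error is $O\big(k^{-N}(t^{N-n-d}+t^{3N-1})\big)$, for all $t>0$ and all $k\geq1$. The exponent $3N-1$ is optimal and condition $Y(q)$ is necessary. Analogous expansions hold for the time derivative of the heat kernel on every Levi non-degenerate manifold, and for a frequency-truncated heat kernel on every CR manifold, with no group action. As an application, we obtain CR Morse inequalities with error $O(k^{n+d-1/3})$.
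\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Bismut \cite{B87} derived Demailly's holomorphic Morse inequalities \cite{D85} from the large $k$ limit of the heat kernel of the Kodaira Laplacian on $L^k$ at time $t/k$. For the Kohn Laplacian, this limit was studied by Getzler \cite{G89} on strictly pseudoconvex manifolds. Hsiao and Zhu \cite{HZ} computed it on all CR manifolds of hypersurface type satisfying condition $Y(q)$, and recovered from it the Morse inequalities of Hsiao and Marinescu \cite{HM12}. Two substitutes are known when $Y(q)$ fails. Hsiao and Zhu truncate the frequencies along a transversal CR $\R$-action. Hsiao, Huang and Shao \cite{HHS} remove the low-lying spectrum, when the Levi form is non-degenerate of signature $(n_-,n_+)$ with $|n_--n_+|\neq1$. These results give the leading term for bounded $t$, with no rate of convergence. In this paper we obtain the complete expansion, in any codimension, and determine how the error grows with $t$.

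On complex manifolds, complete expansions for bounded $t$ are well known; see \cite{BV89,DLM,MM07,MMZ}, and \cite{Ko} for Bochner--Schr\"odinger operators. For a fixed Kohn Laplacian, small-time expansions go back to Beals, Greiner and Stanton \cite{BGS}. Related recent work treats the $\dbar$-Neumann problem \cite{HMZ}, sequences of line bundles \cite{LMMW}, and limits of Szeg\H{o} kernels in higher codimension \cite{HY}.

To state the results we fix some notation, which is explained further in Section~\ref{sec:prelim}. Let $(X,T^{1,0}X)$ be an abstract CR manifold of dimension $2n+d$ with $T^{1,0}X$ of rank $n$, where $n,d\geq1$. It carries a Riemannian metric for which $T^{1,0}X\perp T^{0,1}X$. Neither compactness nor completeness is assumed. Let $L$ be a Hermitian CR line bundle with curvature $\mathcal R$, and let $\Box^q_{b,k}$ be the Gaffney extension of the Kohn Laplacian on $L^k$-valued $(0,q)$-forms. Let $\Sigma_x\subset T_x^*X$ be the annihilator of $T_x^{1,0}X\oplus T_x^{0,1}X$, a Euclidean space of dimension $d$. For $\eta\in\Sigma_x$ we have two Hermitian forms on $T^{1,0}_xX$,
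\[
\cL^\eta_x(U,\ol V)=\frac1{2i}\langle\eta,[U,\ol V]\rangle,\qquad B_x(\eta)=\mathcal R_x-2\cL^\eta_x .
\]
The first is the Levi form. Let $\{U_j\}$ be an orthonormal basis of $T^{1,0}_xX$, and let $\omega_j$ be exterior multiplication by the covector $\ol\omega^j$ dual to $\ol U_j$. For a Hermitian form $B$, also viewed as an endomorphism, put
\begin{equation}\label{M}
M(t,B)=\frac{\det B}{\det(1-e^{-tB})}\exp\Big(-t\sum_{j,l}B(U_l,\ol U_j)\,\omega_j\omega_l^*\Big).
\end{equation}
A zero eigenvalue of $B$ contributes the factor $1/t$ to the quotient.

\begin{defin}
A Hermitian form on $T^{1,0}_xX$ satisfies $Z(q)$ if it has at least $q+1$ negative or at least $n-q+1$ positive eigenvalues. Condition $Y(q)$ holds at $x$ if $\cL^\eta_x$ satisfies $Z(q)$ for every $\eta\neq0$. Condition $Y'(q)$ holds at $x$ if, for every $\eta\neq0$, the form $\cL^\eta_x$ satisfies $Z(q)$ or is non-degenerate.
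\end{defin}

For $d=1$, $Y(q)$ is Kohn's condition. The main theorem is as follows.

\begin{thm}\label{main}
Assume that $Y(q)$ holds on $X$. There are $a_j\in\sC^\infty(\R_+\times X,\End T^{*0,q}X)$, $j\geq0$, with
\begin{equation}\label{a0}
a_0(t,x)=\frac1{(2\pi)^{n+d}}\int_{\Sigma_x}M(t,B_x(\eta))\,d\eta,
\end{equation}
which have the following property. For every compact $K\subset X$ and all integers $N\geq1$, $\ell\geq0$, there is $C>0$ such that
\begin{equation}\label{expansion}
\Big\|k^{-(n+d)}e^{-\frac tk\Box^q_{b,k}}(x,x)-\sum_{j<N}k^{-j}a_j(t,x)\Big\|_{\sC^\ell(K)}
\leq Ck^{-N}\big(t^{N-n-d}+t^{3N+\ell-1}\big)
\end{equation}
for all $t>0$ and all $k\geq1$.
\end{thm}

The limit in \cite[Theorem 1.1]{HZ} follows by taking $d=N=1$, $\ell=0$ and $t$ fixed. For large $t$ the expansion parameter in \eqref{expansion} is $t^3/k$, so each further term improves the bound as long as $t=o(k^{1/3})$.

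Without $Y(q)$ the heat operator need not be smoothing. One remedy is a cut-off in the transversal frequencies, and we show that this needs no group action. Let $T_1,\dots,T_d$ be a real orthonormal frame of $(T^{1,0}X\oplus T^{0,1}X)^\perp$ over an open set $V$, and let $\psi\in\sC_c^\infty(\R^d)$. On any $V'\Subset V$, and for large $k$, set
\begin{equation}\label{Q}
(Q_kw)(x)=\int_{\R^d}\psi(\sigma)\,w\big(\exp(k^{-1}\sigma\cdot T)x\big)\,d\sigma,\qquad
\chi(\eta)=\int_{\R^d}\psi(\sigma)e^{i\langle\eta,\sigma\cdot T\rangle}d\sigma .
\end{equation}
Here the values of $w$ are carried back to $x$ along the integral curve, by parallel transport for the connection on $L$ fixed in Section~\ref{setup} and any Hermitian connection on $T^{*0,q}X$. If $d=1$ and $T_1$ generates a volume-preserving flow on $X$, then $Q_k=\chi(-ik^{-1}\nabla_{T_1})$. Thus $Q_k$ is a smooth analogue of the projection in \cite[Theorem 1.3]{HZ}.

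\begin{thm}\label{main2}
{\rm(i)} Assume that $Y'(q)$ holds on $X$. Then $\frac tk\Box^q_{b,k}e^{-\frac tk\Box^q_{b,k}}$ has a smooth kernel. The conclusion of Theorem~\ref{main} holds for this kernel, with $-t\pa_tM$ in place of $M$ in \eqref{a0}.

{\rm(ii)} Make no assumption on the Levi form. For large $k$, $Q_ke^{-\frac tk\Box^q_{b,k}}Q_k^*$ has a smooth kernel on $V'\times V'$. The conclusion of Theorem~\ref{main} holds for this kernel, with $|\chi(\eta)|^2M$ in place of $M$ in \eqref{a0}, for $K\subset V'$, $t\geq t_0$ and $k\geq k_0$. Here $t_0>0$ is arbitrary, and $C$ and $k_0$ may depend on it.
\end{thm}

Part (i) applies in all degrees to every Levi non-degenerate manifold of hypersurface type. This includes strictly pseudoconvex three-manifolds, on which $Y(q)$ never holds. It implies the limit theorem of \cite{HHS} mentioned above, with a rate and for every signature (Corollary~\ref{corHHS}). The next theorem shows that neither the large-time exponent nor the hypotheses can be improved in general.

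\begin{thm}\label{sharp}
{\rm(i)} There are $X$, $L$ and $x\in X$, with $n=3$, $d=1$, $q=0$ and $Y(0)$ valid on $X$, with the following property. For every $N\geq1$ there are $\sigma,c>0$ such that, for all $k$ and $t=(\sigma k)^{1/3}$, the remainder in \eqref{expansion} at $x$ has absolute value at least $ck^{-N}t^{3N-1}$.

{\rm(ii)} If $Y(q)$ fails at $p\in X$, then for every $t>0$ and every neighborhood $W$ of $p$,
\[
k^{-(n+d)}\big\|e^{-\frac tk\Box^q_{b,k}}(\cdot,\cdot)\big\|_{L^\infty(W\times W)}\longrightarrow\infty\qquad(k\to\infty).
\]
The norm is understood to be infinite if the kernel is not bounded. If $Y'(q)$ fails at $p$, the same is true of $\frac tk\Box^q_{b,k}e^{-\frac tk\Box^q_{b,k}}$.
\end{thm}

Since $t$ may grow with $k$, Theorem~\ref{main} yields a power saving in the Morse inequalities. For compact $X$, let $\Sigma_x(q)$ be the set of $\eta\in\Sigma_x$ for which $B_x(\eta)$ has $q$ negative and $n-q$ positive eigenvalues, and put
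\[
h^q_k=\dim\Ker\Box^q_{b,k},\qquad
\mathcal M_q=\frac1{(2\pi)^{n+d}}\int_X\int_{\Sigma_x(q)}|\det B_x(\eta)|\,d\eta\,dv_X(x).
\]

\begin{thm}\label{morse}
Let $X$ be compact. If $Y(q)$ holds on $X$, then $h^q_k\leq\mathcal M_qk^{n+d}+O(k^{n+d-1/3})$. If $Y(j)$ holds on $X$ for $0\leq j\leq q$, then
\[
\sum_{j=0}^q(-1)^{q-j}h^j_k\leq k^{n+d}\sum_{j=0}^q(-1)^{q-j}\mathcal M_j+O(k^{n+d-1/3}).
\]
\end{thm}

For $d=1$, Kohn's Hodge theory \cite{K65,FK72} gives $h^q_k=\dim H^q_b(X,L^k)$ under $Y(q)$, and the error term in \cite{HM12,HZ} is $o(k^{n+1})$. We do not claim that the exponent in Theorem~\ref{morse} is optimal.

Our anisotropic scaling is that of \cite{HM12,HZ}. Localization by finite propagation speed \cite{CGT}, Taylor expansion in the scaling parameter and the parity argument are standard for elliptic operators \cite{DLM,MM07} and for sub-Laplacians \cite{CHT}. We apply them to the wave group of the first order operator $\dbar_b+\dbar_b^*$. This requires no hypoellipticity, and it leads to the error $(t^3/k)^N$ for $t\geq1$. The remaining factor $1/t$ comes from the fact that the model operator has only $O(\lambda)$ states per unit volume with energy in $(0,\lambda]$.

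Section~\ref{sec:prelim} fixes conventions and recalls the model. Section~\ref{sec:wave} contains the estimates for the scaled wave group. Theorems~\ref{main} and~\ref{main2} are proved in Section~\ref{sec:exp}, Theorem~\ref{morse} in Section~\ref{sec:morse}, and Theorem~\ref{sharp} in Section~\ref{sec:sharp}. The letters $C,c$ stand for positive constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard notations}
We write $\langle s\rangle=(1+|s|^2)^{1/2}$ and $\mu^\pm=\max(\pm\mu,0)$. The pointwise and $L^2$ inner products are $\langle\cdot\mid\cdot\rangle$ and $(\cdot\mid\cdot)$, and $\|\cdot\|$ is the $L^2$ norm. For $f$ in the Schwartz space $\cS=\cS(\R)$ and a self-adjoint operator $A$,
\begin{equation}\label{fourier}
f(A)=\frac1{2\pi}\int\hat f(s)e^{isA}ds .
\end{equation}
We call $f$ \emph{band-limited} if $\hat f$ has compact support. Fix an even $\varphi\in\cS$ with
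\begin{equation}\label{phi}
\supp\hat\varphi\subset[-1,1],\qquad\varphi(\lambda)\geq ce^{-|\lambda|}.
\end{equation}
For example, take $\varphi=f^2*e^{-|\cdot|}$, where $f\in\cS\setminus\{0\}$ is real and even and $\supp\hat f\subset[-\frac12,\frac12]$.

By \emph{interpolation} we mean the following consequence of the Landau--Kolmogorov inequalities. Suppose that a family of smooth functions indexed by $r\geq1$ is $O(r^{-\infty})$, and that each derivative grows at most polynomially in $r$. Then each derivative is $O(r^{-\infty})$. This holds for the sup norm on a closed box, with values in a Banach space, and for the $L^2$ norm on Euclidean space.

\subsection{Set up}\label{setup}
The bundle $T^{1,0}X\subset\C TX$ is involutive and meets $T^{0,1}X=\ol{T^{1,0}X}$ only in zero. We put $T^{*0,q}X=\Lambda^q(T^{0,1}X)^*$. Kernels are taken with respect to the Riemannian density $dv_X$. The transition functions of $L$ are CR, so $\dbar_b$ acts on $L^k$-valued forms. Let $\dbar_{b,k}$ be its maximal closed extension in $L^2$, and $\dbar_{b,k}^*$ the Hilbert space adjoint. Since $\dbar_{b,k}^2=0$, the operator
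\[
\sD_k=\dbar_{b,k}+\dbar_{b,k}^*
\]
is self-adjoint on the intersection of the two domains, and $\sD_k^2=\bigoplus_q\Box^q_{b,k}$.

Let $s$ be a local CR frame of $L$ with $|s|^2=e^{-\phi}$. In the unit frame $e^{\phi/2}s$, the Hermitian connection $d+\frac12(\dbar_b\phi-\pa_b\phi)$ agrees with $\dbar_b$ along $T^{0,1}X$. Using a partition of unity, we fix a global Hermitian connection $\nabla$ with this property. Its curvature $R^L$ vanishes on $T^{0,1}X\times T^{0,1}X$, and we set $\mathcal R_x(U,\ol V)=R^L_x(U,\ol V)$. Any other choice is $\nabla+i\alpha$ with $\alpha(x)\in\Sigma_x$, and it replaces $B_x(\eta)$ by $B_x(\eta-\alpha(x))$. Hence \eqref{a0} does not depend on the choice, and for $d=1$ it is the expression in \cite{HZ}.

\subsection{The model with constant curvature}\label{model}
Let $\Lambda=\bigoplus_q\Lambda^q$ be the exterior algebra on $\ol\omega^1,\dots,\ol\omega^n$. Write $U_j=(X_{2j-1}-iX_{2j})/\sqrt2$ with real orthonormal $X_a$, and put
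\[
\mathsf c_{2j-1}=(\omega_j-\omega_j^*)/\sqrt2,\qquad\mathsf c_{2j}=i(\omega_j+\omega_j^*)/\sqrt2 .
\]
Then $\sum_a\mathsf c_aX_a=\sum_j(\omega_j\ol U_j-\omega_j^*U_j)$. We regard a Hermitian form $B$ also as an imaginary two-form of type $(1,1)$, with components $B_{ba}=B(X_b,X_a)$. The operator
\[
D_B=\sum_a\mathsf c_a\Big(\pa_{z_a}+\frac12\sum_bB_{ba}z_b\Big),\qquad z\in\R^{2n},
\]
is elliptic and essentially self-adjoint on $\sC_c^\infty(\R^{2n},\Lambda)$. It commutes with the operators $Y_a=\pa_{z_a}-\frac12\sum_bB_{ba}z_b$. Mehler's formula (\cite[Appendix E.2]{MM07}, \cite[Section 4.1]{HZ}) gives
\begin{equation}\label{mehler}
e^{-tD_B^2}(z,z)=(2\pi)^{-n}M(t,B).
\end{equation}
In a basis that diagonalizes $B$, with eigenvalues $\mu_j$, the map $M(t,B)$ multiplies $\ol\omega^J$ by
\begin{equation}\label{entries}
\prod_{j\notin J}\beta_t(\mu_j)\prod_{j\in J}\beta_t(-\mu_j),\qquad\beta_t(\mu)=\frac\mu{1-e^{-t\mu}} .
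\end{equation}
On the coefficient of $\ol\omega^J$, the operator $D_B^2$ is the constant
\[
\lambda_J(B)=\sum_{j\in J}\mu_j^++\sum_{j\notin J}\mu_j^-
\]
plus a sum of $n$ non-negative Landau Hamiltonians in separate variables. If $\mu_j\neq0$, the $j$-th of them has spectrum $\{0,|\mu_j|,2|\mu_j|,\dots\}$. So the non-zero spectrum of $D_B^2$ on $\Lambda^q$-valued functions is bounded below by
\begin{equation}\label{gap}
\operatorname{gap}(B)=\max\Big(\min_{|J|=q}\lambda_J(B),\ \min_j|\mu_j|\Big).
\end{equation}
Note that $B$ satisfies $Z(q)$ if and only if $\lambda_J(B)>0$ for all $J$ with $|J|=q$.

\section{The estimates of the scaled wave group}\label{sec:wave}

Theorems~\ref{main} and~\ref{main2} are local in $x$, because the coefficients of an asymptotic expansion are unique. We may therefore take $K$ to be a closed coordinate box. We may also assume that near $K$ there are a unit frame of $L$, an orthonormal frame $\{U_j\}$ of $T^{1,0}X$, and a real orthonormal frame $(E_i)=(X_1,\dots,X_{2n},T_1,\dots,T_d)$, with $X_a$ as in Section~\ref{model}.

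\subsection{The scaling}
For $p\in K$ we use the coordinates $y=(z,\theta)\in\R^{2n}\times\R^d$ given by $y\mapsto\exp(\sum y_iE_i)p$. Put
\[
\cB_r=\{|z|<r,\ |\theta|<r^2\},\qquad F_\eps(z,\theta)=(\eps z,\eps^2\theta).
\]
Choose $r_0\in(0,1]$ such that these coordinates are valid on $\cB_{2r_0}$ for all $p\in K$. We trivialize $L$ by parallel transport along rays from $p$, and forms by the frame $\ol\omega^J$. Write $dv_X=\mathsf m\,dy$, so that $\mathsf m=1$ at $y=0$. Then
\[
\mathsf m^{1/2}\sD_k\mathsf m^{-1/2}=\sum_a\mathsf c_a(X_a+kA_a)+\mathsf C,
\]
where the $A_a$ are imaginary functions, $\mathsf C$ is a matrix, and all coefficients are smooth in $(p,y)$ and independent of $k$. The field $\sum y_iE_i$ equals $\sum y_i\pa_{y_i}$, and the connection form vanishes on it. This gives the usual expansions
\begin{equation}\label{normal}
X_a=\pa_{z_a}+\frac12\sum_iy_i[E_i,X_a](p)+O(|y|^2),\qquad
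A_a=\frac12\sum_iy_iR^L_p(E_i,X_a)+O(|y|^2).
\end{equation}

Define $X_a^\eps$ by $X_a^\eps(w\circ F_\eps)=\eps(X_aw)\circ F_\eps$. For real $\eps$ and $\kappa$, put
\[
P_\eps=P_{\eps,\kappa}=\sum_a\mathsf c_a\big(X_a^\eps+\kappa\eps^{-1}A_a\circ F_\eps\big)+\eps\,\mathsf C\circ F_\eps .
\]
By \eqref{normal}, the coefficients of $P_\eps$ extend smoothly across $\eps=0$. Let $\eta$ be the Fourier variable dual to $\theta$, identified with a point of $\Sigma_p$. The Fourier transform in $\theta$ turns $P_0$ into
\begin{equation}\label{fibre}
D_B\quad\text{with}\quad B=\kappa\mathcal R_p-2\cL^\eta_p .
\end{equation}
The operator $P_\eps$ is symmetric for Lebesgue measure. Its square preserves the degree of forms: for $\sD_k$ this is a polynomial identity in $k$, so it persists for all real $\kappa$. With $(\mathcal Pw)(z,\theta)=w(-z,\theta)$, we have
\begin{equation}\label{symm}
P_{-\eps}=-\mathcal PP_\eps\mathcal P,\qquad
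P_{\eps,\kappa}=r^{-1}P_{r\eps,r^2\kappa}\ \text{ in the variables }y'=F_r^{-1}y .
\end{equation}

From now on $\kappa\in[0,1]$, derivatives in $\eps$ are taken with $\kappa$ fixed, and constants are uniform in $\kappa$ and in $p\in K$. In any formula that contains $k$, it is understood that
\[
\eps>0,\qquad\kappa=k\eps^2 .
\]
Then $\iota w=\eps^{-(n+d)}\mathsf m^{-1/2}\,w\circ F_\eps^{-1}$ maps $\sC_c^\infty(\cB_{r_0/\eps},\Lambda)$ isometrically to $L^k$-valued forms on $X$, and $\eps\sD_k\iota=\iota P_\eps$.

\subsection{Energy estimates}
For $r\geq1$ we use the norms
\[
\|w\|_{m,r}=\sum_{|\alpha|\leq m}\|\Theta^\alpha w\|,\qquad\Theta=(r^{-1}\pa_z,\pa_\theta).
\]
They are non-increasing in $r$, and multiplying $r$ by a constant gives equivalent norms. In the variables $y'=F_r^{-1}y$ we have $\Theta=r^{-2}\pa_{y'}$. By \eqref{symm}, $r^{-1}P_\eps$ is a linear combination of $1$ and the components of $\Theta$, with coefficients that are functions of $(r\eps,p,y')$. These functions are bounded with all derivatives for $|r\eps|\leq r_0$ and $y'\in\cB_1$, uniformly in $r$. Hence, for $|\eps|r\leq r_0$ and $w\in\sC_c^\infty(\cB_r,\Lambda)$,
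\begin{align}
\|(\pa_\eps^j\pa_p^\gamma P_\eps)w\|_{m,r}&\leq Cr^{1+j}\|w\|_{m+1,r},\label{coef}\\
\|[\Theta^\alpha,P_\eps]w\|&\leq Cr^{-1}\|w\|_{|\alpha|,r}.\label{comm}
\end{align}
Under the same conditions,
\begin{equation}\label{iota}
\|(\pa_p^\gamma\iota)w\|\leq C\eps^{-2|\gamma|}\|w\|_{|\gamma|,r}.
\end{equation}
Indeed, a derivative in $p$ that falls on the trivialization of $L^k$ costs a factor $k\leq\eps^{-2}$. One that falls on the coordinates produces $\eps^{-2}\pa_\theta$ or $\eps^{-1}r\cdot r^{-1}\pa_z$, and $\eps^{-1}r\leq\eps^{-2}$.

\begin{lem}\label{wave}
There are $C_0\geq2$ and $c_0\in(0,1]$ with the following property. Let $r\geq1$, $|\eps|r\leq c_0$ and $w\in\sC_c^\infty(\cB_r,\Lambda)$. For $|s|\leq r$, the equation $\pa_s=iP_\eps$ with initial value $w$ has a unique solution $e^{isP_\eps}w\in\sC_c^\infty(\cB_{C_0r},\Lambda)$, and
\begin{equation}\label{waveest}
\|\pa_\eps^j\pa_p^\gamma e^{isP_\eps}w\|_{m,r}\leq Cr^{3j+2|\gamma|}\|w\|_{m+j+|\gamma|,r}.
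\end{equation}
Moreover $\iota e^{isP_\eps}w=e^{is\eps\sD_k}\iota w$.
\end{lem}

\begin{proof}
Put $c_0=r_0/C_0$ and rescale by $F_{C_0r}$. By \eqref{symm} we get a symmetric hyperbolic system on $\cB_1$ whose propagation speed is bounded independently of $C_0$ and $r$. The initial value is supported in $\cB_{1/2}$, and the rescaled time is at most $1/C_0$. For $C_0$ large, the solution therefore exists, is unique, stays in a compact subset of $\cB_1$, and depends smoothly on the parameters. Its image under $\iota$ is a smooth curve of compactly supported forms on $X$. These lie in the domain of $\sD_k$, which proves the last assertion.

Suppose that $(\pa_s-iP_\eps)w(s)=f(s)$, with $w(s)$ supported in $\cB_{C_0r}$. The symmetry of $P_\eps$, \eqref{comm} and Gronwall's inequality give
\[
\sup_{|s|\leq r}\|w(s)\|_{m,r}\leq C\Big(\|w(0)\|_{m,r}+r\sup_{|s|\leq r}\|f(s)\|_{m,r}\Big).
\]
This proves \eqref{waveest} for $j=|\gamma|=0$. In general we differentiate the equation and use induction. By \eqref{coef}, a term in which $\pa_\eps^{j'}\pa_p^{\gamma'}$ falls on $P_\eps$ costs one derivative of $w$ and a factor $r^{2+j'}$. Since $j'+|\gamma'|\geq1$, this factor is at most $r^{3j'+2|\gamma'|}$.
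\end{proof}

For band-limited $f$ we define $f(P_\eps)w$ by \eqref{fourier}. Fix $r$ and let $\eps$ be small. If $\supp\hat f\subset[-1,1]$, then by Lemma~\ref{wave} and duality $f(P_\eps)$ acts on distributions supported in $\cB_r$. It is uniformly bounded there in the $H^m$ norm, for every integer $m$. If $f$ is even, then $f(P_\eps)$ preserves degrees. To see this, note that each homogeneous component of $\cos(sP_\eps)w$ solves $(\pa_s^2+P_\eps^2)w(s)=0$, and that this equation conserves $\|\pa_sw\|^2+\|P_\eps w\|^2$.

\subsection{Regularity}
The next lemma is a microlocal form of Kohn's subelliptic estimate \cite{K65,FK72}. We include the proof because we need it with parameters. For a cone $\Gamma$ in the space of frequencies $\xi=(\zeta,\eta)$, let $|w|_{s,\Gamma}=\|1_\Gamma\langle\xi\rangle^s\hat w\|$.

\begin{lem}\label{micro}
Fix $r\geq1$, $p_0\in K$, a degree $q'$, and $\xi_0=(\zeta_0,\eta_0)\neq0$. Suppose that $\eta_0=0$ or that $-\cL^{\eta_0}_{p_0}$ satisfies $Z(q')$. Then there are a conic neighborhood $\Gamma$ of $\xi_0$ and a neighborhood of $(\eps,p)=(0,p_0)$ in which the following holds. For all $s$ and $m_0$ there are $C$ and $i_0$ such that
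\[
|w|_{s,\Gamma}\leq C\sum_{i\leq i_0}\|P_\eps^{2i}w\|_{H^{-m_0}},\qquad w\in\sC_c^\infty(\cB_r,\Lambda^{q'}).
\]
\end{lem}

\begin{proof}
Suppose first that $\eta_0\neq0$. Let $Z_j=(X^\eps_{2j-1}-iX^\eps_{2j})/\sqrt2$. Up to bounded terms of order zero, $P_\eps=\sum(\omega_j\ol Z_j-\omega_j^*Z_j)$. At $\eps=0$ the symbol of $[Z_l,\ol Z_j]$ is $-2\cL^\eta_p(U_l,\ol U_j)$. After a constant unitary change of basis, this matrix is diagonal at $(p_0,\eta_0)$, with entries $\mu_j$.

Let $w\in\sC_c^\infty(\cB_{2r},\Lambda^{q'})$ and $\|Zw\|^2=\sum(\|Z_jw\|^2+\|\ol Z_jw\|^2)$. Modulo $O(\|Zw\|\|w\|+\|w\|^2)$, integration by parts gives
\begin{gather*}
\|P_\eps w\|^2\equiv\sum_j\|\ol Z_jw\|^2+\re\sum_{j,l}(\omega_j\omega_l^*[Z_l,\ol Z_j]w\mid w),\\
\|Z_jw\|^2-\|\ol Z_jw\|^2\equiv\re([Z_j,\ol Z_j]w\mid w).
\end{gather*}
For $0<\delta<\frac12$ it follows that
\[
\|P_\eps w\|^2\equiv\delta\|Zw\|^2+(1-2\delta)\Big(\sum_{\mu_j\geq0}\|\ol Z_jw\|^2+\sum_{\mu_j<0}\|Z_jw\|^2\Big)+\re(\mathsf Sw\mid w),
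\]
where
\[
\mathsf S=\sum_{j,l}\omega_j\omega_l^*[Z_l,\ol Z_j]-(1-2\delta)\sum_{\mu_j<0}[Z_j,\ol Z_j]-\delta\sum_j[Z_j,\ol Z_j].
\]
Hence $\re(\mathsf Sw\mid w)\leq\|P_\eps w\|^2+C\|w\|^2$. At $(\eps,p,\xi)=(0,p_0,\xi_0)$, and for every $y$, the symbol of $\mathsf S$ multiplies $\ol\omega^J$ by $\lambda_J(-2\cL_{p_0}^{\eta_0})+O(\delta)$. Fix $\delta$ so small that these numbers are positive for $|J|=q'$. The symbol is then uniformly positive definite on $\cB_{2r}\times\Gamma'$, for some conic neighborhood $\Gamma'$ of $\xi_0$ and all $(\eps,p)$ near $(0,p_0)$. If $\eta_0=0$ we use $P_\eps^2$ in place of $\mathsf S$. Its principal symbol is scalar, and equals $|\zeta_0|^2/2$ at $\eps=0$, $\xi=\xi_0$.

Now let $w$ be supported in $\cB_r$, and take cones $\Gamma_1\Subset\Gamma_2\Subset\Gamma'$. Put $A=\rho(y)a(D_y)$, where $\rho\in\sC_c^\infty(\cB_{2r})$ is real and equals $1$ near $\ol{\cB_r}$, and $a$ is a real symbol of order $s$. We take $a$ supported in a closed subcone of $\Gamma_2$ and equal to $\langle\xi\rangle^s$ for large $\xi\in\Gamma_1$. In both cases G\aa rding's inequality gives
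\[
\|Aw\|_{H^{1/2}}^2\leq C\big(\|P_\eps Aw\|^2+\|Aw\|^2+\|w\|^2_{H^{-m_0}}\big).
\]
Next,
\[
\|P_\eps Aw\|^2=\re(AP_\eps^2w\mid Aw)+\tfrac12\big((A^*[P_\eps^2,A]+[A^*,P_\eps^2]A)w\mid w\big).
\]
The operator in the last term has order $2s$, since its symbols of order $2s+1$ cancel. Therefore
\[
|w|_{s+1/2,\Gamma_1}\leq C\big(|P_\eps^2w|_{s,\Gamma_2}+|w|_{s,\Gamma_2}+\|w\|_{H^{-m_0}}\big).
\]
The constant is uniform, because all symbols stay in bounded sets. The form $P_\eps^2w$ again lies in $\sC_c^\infty(\cB_r,\Lambda^{q'})$. So we may iterate down to the index $-m_0$, starting from any $\Gamma\Subset\Gamma'$.
\end{proof}

We treat the three expansions together. Let $\be$ be one of the basis vectors $\ol\omega^J$ of $\Lambda^q$. Define a distribution $u$ as follows.
\begin{itemize}
\item[(A)] $Y(q)$ holds on $K$, and $u=\delta_0\,\be$.
\item[(B)] $Y'(q)$ holds on $K$, and $u=\delta_0\,\be$.
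\item[(C)] The Levi form is arbitrary, $\kappa>0$ is fixed, and $u=\delta_0(z)\,\kappa^d\,\ol{\psi(\kappa\theta)}\,G(p,\eps^2\theta)\be$.
\end{itemize}
In case (C) constants may depend on $\kappa$. The matrix $G(p,\theta)$ is $\mathsf m(0,\theta)^{-1/2}$ times the parallel transport in $T^{*0,q}X$ along the ray from $0$ to $(0,\theta)$. In cases (A) and (B) we set $Q_k=\mathrm{Id}$. The substitution $\sigma=\kappa\theta$ in \eqref{Q} shows that in all cases, for smooth $(0,q)$-forms $w$ on $X$,
\begin{equation}\label{eval}
\langle(Q_kw)(p)\mid\be\rangle=\eps^{-(n+d)}(w\mid\iota u).
\end{equation}
Put
\[
v=\varphi(P_\eps)u,\qquad v^\sharp=P_\eps v=\varphi(P_\eps)P_\eps u .
\]

\begin{prop}\label{regular}
There are $\eps_1\in(0,1]$ and $r_1\geq1$ such that, for $|\eps|\leq\eps_1$, $v^\sharp$ is supported in $\cB_{r_1}$ and is a smooth function of $(\eps,p,y)$, with each derivative uniformly bounded. In cases {\rm(A)} and {\rm(C)} the same holds for $v$.
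\end{prop}

\begin{proof}
The statement on supports follows from Lemma~\ref{wave}. We first prove uniform bounds in every $H^s$.

In case (A), $u\in H^{-m_0}$ for some $m_0$. For each $i$, $P_\eps^{2i}v=(\lambda^{2i}\varphi)(P_\eps)u$ is bounded in this same space. Lemma~\ref{micro} applies at every $\xi_0$. We use it with mollifications of $u$ and pass to the limit. The bounds then follow from the compactness of the unit sphere and of $K$.

In case (B), the same argument bounds $v$, and hence $v^\sharp$, in a cone about each $\xi_0$ at which Lemma~\ref{micro} applies with $q'=q$. At any other $\xi_0$, the form $-\cL_{p_0}^{\eta_0}$ has exactly $q$ negative and $n-q$ positive eigenvalues. It therefore satisfies $Z(q')$ for all $q'\neq q$. The components of $v^\sharp=\varphi(P_\eps)P_\eps u$ have degrees $q\pm1$, and we apply the lemma to them.

In case (C), $u$ is bounded in $H^{-n-1}$, and $\hat u$ decreases rapidly outside every conic neighborhood of $\{\eta=0\}$. Over a fixed bounded set of $y$, and for small $\eps$, the operator $P_\eps^2$ is uniformly elliptic in one such neighborhood. For each $i$, a microlocal parametrix \cite[Section 18.1]{H3} gives $u=P_\eps^{2i}w+w'$. Here $w$ and $w'$ are bounded in $H^{2i-n-1}$ and are supported in a compact set independent of $i$. Thus $v=(\lambda^{2i}\varphi)(P_\eps)w+\varphi(P_\eps)w'$ is bounded in $H^{2i-n-1}$.

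In each case the Fourier transform of the function in question is therefore $O(\langle\xi\rangle^{-\infty})$. By \eqref{waveest} and duality it is smooth in $(\eps,p)$, and each derivative grows at most polynomially in $\xi$. Interpolation completes the proof.
\end{proof}

By \eqref{eval} and Lemma~\ref{wave}, the $\be$-component of $Q_k\varphi(\eps\sD_k)w$ at $p$ is $\eps^{-(n+d)}(w\mid\iota v)$. In cases (A) and (C), $p\mapsto\iota v$ is a smooth map into $L^2$, so this formula extends from smooth $w$ to all $w\in L^2$. Let $g$ be a bounded even Borel function, and let primes refer to a second basis vector $\be'$. It follows that $Q_k(\varphi^2g)(\eps\sD_k)Q_k^*$ has a smooth kernel on $(0,q)$-forms, and that
\begin{equation}\label{kernel}
\eps^{2(n+d)}\big\langle\big(Q_k(\varphi^2g)(\eps\sD_k)Q_k^*\big)(p,p)\be\mid\be'\big\rangle=(g(\eps\sD_k)\iota v\mid\iota v').
\end{equation}
In all three cases, the same argument applies with $\lambda^2\varphi^2g$ on the left and $v^\sharp,v'^\sharp$ on the right.

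\section{Expansions of the heat kernels}\label{sec:exp}

\subsection{Taylor expansion at a given scale}

\begin{defin}
Let $R\geq1$. A smooth family $w=w(\eps,p)\in\sC_c^\infty(\cB_{C_1R},\Lambda)$, defined for $|\eps|\leq c_1/R$, is \emph{of scale $R$} if for all $j,\gamma,m$,
\[
\|\pa_\eps^j\pa_p^\gamma w\|_{m,R}\leq C_{j,\gamma,m}R^{3j+2|\gamma|}(1+|\eps|R^3).
\]
The constants must not depend on $R$. We always take $C_1\geq1$ and $c_1C_1\leq c_0$.
\end{defin}

After decreasing $\eps_1$, the families in Proposition~\ref{regular} are of scale $1$, with $c_1=\eps_1$.

\begin{prop}\label{taylor}
Let $w,w'$ be of scale $R$, let $h$ range over a bounded subset of $\cS$, and put $S=(h(R\eps\sD_k)\iota w\mid\iota w')$. There are functions $S_j(p)$, independent of $\eps$ for fixed $\kappa$ and linear in $h$, such that for $N\geq2$ and $\eps\leq c_1/R$,
\[
|\pa_p^\gamma S_j|\leq CR^{3j+2|\gamma|},\qquad
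\Big|\pa_p^\gamma\Big(S-\sum_{j<N}\eps^jS_j\Big)\Big|\leq C\eps^NR^{3N+2|\gamma|}.
\]
The first coefficient is $S_0=(h(RP_0)w\mid w')|_{\eps=0}$.
\end{prop}

\begin{proof}
For $s\in\R$ put $r=C_1R\langle s\rangle$, and let
\[
W^X(s)=(e^{isR\eps\sD_k}\iota w\mid\iota w'),\qquad W(s,\eps)=(e^{isRP_\eps}w\mid w').
\]
If $|\eps|r\leq c_1$, Lemma~\ref{wave} shows that $W$ is defined, that it equals $W^X$ when $\kappa=k\eps^2$ and $\eps>0$, and that
\begin{equation}\label{W}
|\pa_\eps^j\pa_p^\gamma W|\leq Cr^{3j+2|\gamma|}(1+|\eps|r^3)^2 .
\end{equation}
If $\eps r>c_1$, unitarity and \eqref{iota} give $|\pa_p^\gamma W^X|\leq C\eps^{-2|\gamma|}(1+\eps R^3)^2$. So $W^X$ satisfies the bound \eqref{W} with $j=0$ for every $s$.

Let $W_j(s)=\pa_\eps^jW(s,0)/j!$. Then $|\pa_p^\gamma W_j|\leq Cr^{3j+2|\gamma|}$, and
\[
\Big|\pa_p^\gamma\Big(W^X-\sum_{j<N}\eps^jW_j\Big)\Big|\leq C(\eps r^3)^Nr^{2|\gamma|}.
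\]
For $\eps r^3\leq c_1$ this is Taylor's formula. For $\eps r^3>c_1$ each term on the left obeys the bound separately, because $N\geq2$. It remains to integrate against $\hat h(s)/2\pi$, which gives the claim with $S_j=\frac1{2\pi}\int\hat hW_j\,ds$.
\end{proof}

\subsection{Low energies in the model}
Let $v_0$ and $v_0^\sharp$ denote the values of $v$ and $v^\sharp$ at $\eps=0$.

\begin{lem}\label{low}
Let $h\in\cS$ be band-limited. In all three cases, for $r\geq1$,
\[
\|\pa_p^\gamma\big(h(rP_0)v_0^\sharp\big)\|_{m,r}\leq Cr^{2|\gamma|-2}.
\]
\end{lem}

\begin{proof}
Let $w\in\sC_c^\infty(\R^{2n},\Lambda)$ be supported in a fixed ball, and put $\Psi(B)=h(rD_B)D_Bw$. We first show that
\begin{equation}\label{Psi}
\|\pa_B^\gamma(r^{-1}\pa_z)^\alpha\Psi(B)\|\leq Cr^{2|\gamma|-2}\langle B\rangle^{n+2|\alpha|}\|w\|_{\sC^{|\alpha|}}.
\end{equation}

By \eqref{entries}, the trace of $M(t,B)$ over all of $\Lambda$ is $\prod_j\mu_j\coth(t\mu_j/2)$. Each factor is at most $|\mu_j|+2/t$, and its derivative in $t$ has absolute value at most $2/t^2$. The kernel of a non-negative operator is bounded by the supremum of its trace on the diagonal. Differentiating \eqref{mehler}, we get
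\[
(D_B^2e^{-tD_B^2}w\mid w)\leq Ct^{-2}(|B|+1/t)^{n-1}\|w\|_{L^1}^2 .
\]
We also have
\[
|h(r\lambda)|^2\leq C(1+r^2\lambda^2)^{-n-2}=C'\int_0^\infty\sigma^{n+1}e^{-\sigma}e^{-\sigma r^2\lambda^2}d\sigma .
\]
Taking $t=\sigma r^2$ and integrating gives $\|\Psi(B)\|^2\leq Cr^{-4}\langle B\rangle^{n-1}\|w\|^2_{L^1}$.

The operators $Y_a$ commute with $D_B$, so the same estimate applies to $Y^{\alpha'}\Psi$, with $Y^{\alpha'}w$ in place of $w$. Now $\pa_z^\alpha$ is a combination of the $Y^{\alpha'}$ with $|\alpha'|\leq|\alpha|$. The coefficients are polynomials of degree at most $|\alpha|$ in each of $B$ and $z$. Since $\Psi$ is supported in $|z|\leq Cr$, this proves \eqref{Psi} for $\gamma=0$.

For $|s|\leq Cr$, the solution $e^{isD_B}w$ extends to an entire function of $B$ on the complexification of the space of Hermitian forms. It remains supported in $|z|\leq Cr$. There the skew-adjoint part of $D_B$ is $O(r|\operatorname{Im}B|)$, so $\|e^{isD_B}w\|\leq e^{Cr^2|\operatorname{Im}B|}\|w\|$. By the Paley--Wiener theorem, the Fourier transform of $\Psi$ in $B$ is supported in a ball of radius $Cr^2$. Hence $\Psi=\rho_r*\Psi$, where $\rho_r(B)=r^{2n^2}\rho(r^2B)$ for a fixed Schwartz function $\rho$. Letting $\pa_B^\gamma$ fall on $\rho_r$ proves \eqref{Psi}.

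In cases (A) and (C), we apply \eqref{Psi} with $B$ as in \eqref{fibre} and with $w$ the Fourier transform of $v_0$ in $\theta$. This $w$ decreases rapidly in $\eta$, together with its derivatives in $(p,z)$. The form $B$ and its derivatives in $p$ are $O(\langle\eta\rangle)$. The lemma follows from the chain rule and Plancherel's theorem.

In case (B), the function \eqref{gap} is continuous, homogeneous of degree one, and positive at $-\cL_p^\eta$ for $\eta\neq0$. So there is $\rho_0\in\sC_c^\infty(\R^d)$ such that $\operatorname{gap}(\kappa\mathcal R_p-2\cL_p^\eta)\geq1$ wherever $\rho_0(\eta)\neq1$. To the part $\rho_0(D_\theta)v_0^\sharp$ the previous argument applies, with $w=\rho_0(\eta)\varphi(D_B)\delta_0\be$. Indeed, $D_B$ is elliptic, so $\varphi(D_B)\delta_0\be$ is smooth in $(B,z)$ by the argument for case (C) in Proposition~\ref{regular}. The part $(1-\rho_0(D_\theta))v_0^\sharp$ has spectral support in $|\lambda|\geq1$ for $P_0$. Its image under $h(rP_0)$ is therefore $O(r^{-\infty})$ in $L^2$. The multiplier $\rho_0(D_\theta)$ commutes with $P_0$, so by Lemma~\ref{wave} all derivatives of this image in $(p,y)$ grow at most polynomially in $r$. By interpolation they are $O(r^{-\infty})$ as well.
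\end{proof}

The next lemma transfers the factor $r^{-2}$ from $P_0$ to $P_\eps$.

\begin{lem}\label{decomp}
For every $R\in\{2,4,8,\dots\}$ there are families $w_0,\dots,w_3$ of scale $R$ such that
\[
v^\sharp=R^{-2}\sum_{i=0}^3(RP_\eps)^iw_i .
\]
\end{lem}

\begin{proof}
Multiplying $\varphi$ by a polynomial, we get a band-limited $\vartheta\in\cS$ with $\vartheta(\lambda)=1+O(\lambda^3)$ at $0$. Put
\[
\vartheta_1(\lambda)=\lambda^{-3}\big(\vartheta(\lambda)-\vartheta(2\lambda)\big),\qquad
\vartheta_2(\lambda)=\lambda^{-3}\big(1-\vartheta(2\lambda)\big).
\]
Both are band-limited, by the Paley--Wiener theorem. Moreover $\vartheta_1\in\cS$ and $\hat\vartheta_2\in L^1$. Let $\mathsf b_1=\vartheta_2(P_0)v_0^\sharp$, and let $\mathsf b_r=\vartheta_1(rP_0)v_0^\sharp$ for $r\geq2$. With $r$ running over $1,2,4,\dots,R/2$, we have
\[
v_0^\sharp=\vartheta(RP_0)v_0^\sharp+\sum_r(rP_0)^3\mathsf b_r .
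\]
Each $\mathsf b_r$ is supported in $\cB_{Cr}$, and
\begin{equation}\label{br}
\|\pa_p^\gamma\big((rP_0)^i\mathsf b_r\big)\|_{m,r}\leq Cr^{2|\gamma|-2},\qquad i=0,1,2 .
\end{equation}
This follows from Lemma~\ref{low} for $r\geq2$, and from Lemma~\ref{wave} for $r=1$. Telescoping gives
\[
(rP_0)^3\mathsf b_r=(rP_\eps)^3\mathsf b_r+\sum_{i=0}^2(rP_\eps)^i\mathsf d_{r,i},\qquad
\mathsf d_{r,i}=r(P_0-P_\eps)(rP_0)^{2-i}\mathsf b_r .
\]
The required identity therefore holds with
\begin{gather*}
R^{-2}w_0=(v^\sharp-v_0^\sharp)+\vartheta(RP_0)v_0^\sharp+\sum_r\mathsf d_{r,0},\\
R^{-2}w_i=\sum_r(r/R)^i\mathsf d_{r,i}\quad(i=1,2),\qquad R^{-2}w_3=\sum_r(r/R)^3\mathsf b_r .
\end{gather*}

We must bound $\|\pa_\eps^j\pa_p^\gamma(\cdot)\|_{m,R}$ of the right sides by $CR^{3j+2|\gamma|-2}(1+|\eps|R^3)$, for $|\eps|R$ small. For $v^\sharp-v_0^\sharp$ this norm is $O(|\eps|)$ if $j=0$ and $O(1)$ if $j\geq1$, which suffices. The term $\vartheta(RP_0)v_0^\sharp$ is covered by Lemma~\ref{low}. For $w_3$ we use \eqref{br} and $\sum_r(r/R)^3r^{2|\gamma|-2}\leq CR^{2|\gamma|-2}$. Finally, \eqref{coef} and \eqref{br} give
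\[
\|\pa_p^\gamma\mathsf d_{r,i}\|_{m,r}\leq C|\eps|r^{1+2|\gamma|},\qquad
\|\pa_\eps^j\pa_p^\gamma\mathsf d_{r,i}\|_{m,r}\leq Cr^{j+2|\gamma|}\quad(j\geq1).
\]
The sums over $r$ are $O(|\eps|R^{1+2|\gamma|})$ and $O(R^{j+2|\gamma|})$. This suffices, because $\|\cdot\|_{m,R}\leq\|\cdot\|_{m,r}$ and $j\leq3j-2$ for $j\geq1$.
\end{proof}

\subsection{Heat kernel expansions on CR manifolds}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main2}]
For $\tau>0$ let $g_\tau(\lambda)=e^{-\tau\lambda^2}\varphi(\lambda)^{-2}$. By \eqref{phi}, each derivative of $\varphi^{-2}$ grows at most exponentially, so $g_\tau\in\cS$. For $\eps\leq\eps_1$ put
\[
I(\tau)=(g_\tau(\eps\sD_k)\iota v\mid\iota v'),\qquad I^\sharp(\tau)=(g_\tau(\eps\sD_k)\iota v^\sharp\mid\iota v'^\sharp).
\]
We use $I$ only in cases (A) and (C), where $\pa_\tau I=-I^\sharp$. Let $t=\kappa\tau$. By \eqref{kernel}, the kernels in the two theorems are smooth. After division by $k^{n+d}$, their matrix entries at $(p,p)$ are
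\begin{equation}\label{entriesI}
\kappa^{-(n+d)}I(\tau)\ \text{ in cases (A), (C)},\qquad\kappa^{-(n+d)}\tau I^\sharp(\tau)\ \text{ in case (B)}.
\end{equation}

\emph{Step 1: bounded $\tau$.} Proposition~\ref{taylor} with $R=1$ gives expansions $I\sim\sum\eps^jI_j$ and $I^\sharp\sim\sum\eps^jI_j^\sharp$ in $\sC^\ell(K)$. They are uniform for $\tau$ in compact subsets of $\R_+$, and in cases (A), (B) they are also uniform in $\kappa$. The coefficients are smooth in $(\tau,p)$. We have $\pa_\tau I_j=-I_j^\sharp$, by uniqueness of the expansion of $I(\tau)-I(1)$ as $k\to\infty$ with $\kappa$ fixed.

The distribution $u$ is even in $\eps$ and invariant under $\mathcal P$. By \eqref{symm}, changing the sign of $\eps$ replaces $v$ by $\mathcal Pv$ and $v^\sharp$ by $-\mathcal Pv^\sharp$. In the proof of Proposition~\ref{taylor} we thus have $W(s,-\eps)=W(-s,\eps)$. Since $g_\tau$ is even, $I_j$ and $I_j^\sharp$ vanish for odd $j$.

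\emph{Step 2: large $\tau$.} We claim that for $N\geq1$, $\tau\geq1$ and $\eps\leq\eps_1$,
\begin{equation}\label{key}
\|I_{2j}^\sharp\|_{\sC^\ell(K)}\leq C\tau^{3j+\ell-2},\qquad
\Big\|I^\sharp-\sum_{j<N}\eps^{2j}I_{2j}^\sharp\Big\|_{\sC^\ell(K)}\leq C\eps^{2N}\tau^{3N+\ell-2}.
\end{equation}
Choose a power of two $R$ with $\sqrt\tau<R\leq2\sqrt\tau$. Then $g_\tau(\lambda)=h(R\lambda)$, with $h$ in a bounded subset of $\cS$. For $\eps\leq c_1/R$, Lemma~\ref{decomp} gives
\[
I^\sharp=R^{-4}\sum_{i,i'=0}^3\big((\lambda^{i+i'}h)(R\eps\sD_k)\iota w_i\mid\iota w'_{i'}\big).
\]
Apply Proposition~\ref{taylor} to each term, with $2N$ in place of $N$. By uniqueness, the coefficients of the resulting expansion are the $I_j^\sharp$. This proves the first bound in \eqref{key}, and the second when $\eps\leq c_1/R$. When $\eps>c_1/R$, \eqref{iota} gives
\[
\|I^\sharp\|_{\sC^\ell(K)}\leq C\eps^{-2\ell}\leq CR^{2\ell}\leq C\eps^{2N}R^{6N+2\ell-4}.
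\]
Each term $\eps^{2j}I_{2j}^\sharp$ with $j<N$ obeys the last bound too, because $\eps R^3\geq c_1$. This proves \eqref{key}.

In cases (A) and (C), we integrate \eqref{key} from $1$ to $\tau$ and use Step~1 at $\tau=1$. Since $3N+\ell-2\geq0$, we obtain
\begin{equation}\label{key2}
\Big\|I-\sum_{j<N}\eps^{2j}I_{2j}\Big\|_{\sC^\ell(K)}\leq C\eps^{2N}\tau^{3N+\ell-1},\qquad\tau\geq1 .
\end{equation}
In case (B), $\tau I^\sharp$ satisfies the same estimate directly by \eqref{key}.

\emph{Step 3: the choice of $\kappa$.} In cases (A) and (B) take $\kappa=\min(t,\eps_1^2)$. Then $\eps=(\kappa/k)^{1/2}\leq\eps_1$ for all $k\geq1$, and $\tau=t/\kappa\geq1$. By \eqref{entriesI} and \eqref{key2}, the remainder is at most
\[
Ck^{-N}\kappa^{N-n-d}(t/\kappa)^{3N+\ell-1}\leq Ck^{-N}\big(t^{N-n-d}+t^{3N+\ell-1}\big).
\]
In case (C) take $\kappa=\min(t_0,1)$ and $k\geq\eps_1^{-2}$. The entries of $a_j$ are $\kappa^{j-n-d}I_{2j}(t/\kappa)$, with $\tau I_{2j}^\sharp$ in place of $I_{2j}$ in case (B). By uniqueness they do not depend on the choice of $\kappa$. Computing them with a fixed $\kappa$ shows that they are smooth in $(t,p)$.

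\emph{Step 4: the leading term.} Put $\chi=1$ in cases (A) and (B). The Fourier transform of $v_0$ in $\theta$ is $\ol{\chi(\eta/\kappa)}\,\varphi(D_B)\delta_0\be$, where $B=\kappa B_p(\eta/\kappa)$. Plancherel's theorem and \eqref{mehler} give the absolutely convergent integral
\[
I_0=(g_\tau(P_0)v_0\mid v_0')=\frac1{(2\pi)^{n+d}}\int|\chi(\eta/\kappa)|^2\big\langle M(\tau,\kappa B_p(\eta/\kappa))\be\mid\be'\big\rangle\,d\eta .
\]
The same formula holds for $I_0^\sharp$, with $-\pa_\tau M$ in place of $M$. Since $M(\tau,\kappa B)=\kappa^nM(t,B)$, a change of variable yields the stated values of $a_0$.
\end{proof}

Let $M(\infty,B)=\lim_{t\to\infty}M(t,B)$. By \eqref{entries}, its trace on $\Lambda^q$ is $|\det B|$ if $B$ has $q$ negative and $n-q$ positive eigenvalues, and is zero otherwise. The limit in \cite{HHS} is the trace of the following formula for $d=1$ and $\mu=1/\log k$.

\begin{cor}\label{corHHS}
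Assume that $Y'(q)$ holds on $X$, and let $\Pi_{k\mu}=1_{[0,k\mu]}(\Box^q_{b,k})$. For $0<\mu\leq\min(1,1/t)$, locally uniformly in $(t,x)\in\R_+\times X$,
\begin{multline*}
k^{-(n+d)}\big(e^{-\frac tk\Box^q_{b,k}}(\mathrm{Id}-\Pi_{k\mu})\big)(x,x)\\
=\frac1{(2\pi)^{n+d}}\int_{\Sigma_x}\big(M(t,B_x(\eta))-M(\infty,B_x(\eta))\big)d\eta+O\Big(\mu+\frac1{k\mu^2}\Big).
\end{multline*}
\end{cor}

\begin{proof}
The kernel is smooth by the version of \eqref{kernel} for $v^\sharp$. That formula also shows that inequalities between functions of $\Box^q_{b,k}$ pass to the diagonal values of their kernels. For $\lambda\geq0$,
\[
\Big|e^{-t\lambda}1_{\{\lambda>\mu\}}-\int_t^{1/\mu}s\lambda e^{-s\lambda}\frac{ds}s\Big|\leq e\,\frac\lambda\mu\,e^{-\lambda/\mu}.
\]
By Theorem~\ref{main2}(i), for $s\geq t$ the normalized diagonal of $\frac sk\Box^q_{b,k}e^{-\frac sk\Box^q_{b,k}}$ is $a_0(s,x)+O(s^2/k)$, with $a_0$ as in that statement. By \eqref{key}, $a_0(s,x)=O(1/s)$. So the left side in the corollary equals $\int_t^\infty a_0(s,x)\,ds/s+O(\mu+k^{-1}\mu^{-2})$. Since $-\pa_sM\geq0$, we may exchange the integrals in $s$ and $\eta$.
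\end{proof}

\section{Morse inequalities with remainder}\label{sec:morse}

\begin{proof}[Proof of Theorem~\ref{morse}]
The heat operators in question have smooth kernels on a compact manifold, so they are of trace class. We use the trace inequalities of \cite{B87}:
\[
h_k^q\leq\Tr e^{-\frac tk\Box^q_{b,k}},\qquad
\sum_{j=0}^q(-1)^{q-j}h_k^j\leq\sum_{j=0}^q(-1)^{q-j}\Tr e^{-\frac tk\Box^j_{b,k}} .
\]
The second holds because, for each positive eigenvalue, the eigenspaces form an exact complex under $\dbar_{b,k}$.

Let $t\geq1$ and assume $Y(j)$. We have
\[
0\leq\beta_t(\mu)-\mu^+=\frac{|\mu|}{e^{t|\mu|}-1}\leq t^{-1}e^{-t|\mu|/2}.
\]
Hence $M(t,B_x(\eta))-M(\infty,B_x(\eta))=O(1/t)$ for bounded $\eta$. For large $|\eta|$, condition $Y(j)$ gives $\lambda_J(B_x(\eta))\geq c|\eta|$ whenever $|J|=j$. Each product \eqref{entries} is then $O(t^{-1}\langle\eta\rangle^ne^{-c|\eta|})$. So in degree $j$ we have $\int_X\Tr a_0(t,x)\,dv_X=\mathcal M_j+O(1/t)$. Theorem~\ref{main} with $N=1$ now gives
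\[
k^{-(n+d)}\Tr e^{-\frac tk\Box^j_{b,k}}=\mathcal M_j+O\Big(\frac1t+\frac{t^2}k\Big).
\]
The theorem follows by taking $t=k^{1/3}$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The example below contains a magnetic field that vanishes linearly along a line. This is the situation studied by Montgomery \cite{Mo}.

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Let $H=\C^2\times\R$ be the Heisenberg group with the orthonormal frame
\[
U_1=\pa_{z_1}-i\ol z_1\pa_\theta,\qquad U_2=\pa_{z_2}+i\ol z_2\pa_\theta,\qquad T_1=\pa_\theta .
\]
Let $X=H\times\C$, where the second factor has the coordinate $x_1+ix_2$ and the Euclidean metric. The Levi form has eigenvalues $1,-1,0$, so $Y(0)$ holds. Let $L$ be trivial, with weight $\phi=|z_1|^2+|z_2|^2+x_1^3/3$. The metrics are complete, so the Laplacians on $X$ and on the two factors are essentially self-adjoint \cite{Ch}. On functions, the heat kernel of $X$ is therefore the product of those of the factors.

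On $H$, the dilation $F_{1/\sqrt k}$ conjugates $k^{-1}\Box^0_{b,k}$ to $\Box^0_{b,1}$. So the normalized kernel $k^{-3}e^{-\frac tk\Box^0_{b,k}}(0,0)$ does not depend on $k$. By \eqref{a0} it equals
\[
b(t)=\frac1{(2\pi)^3}\int_\R\beta_t(1-2\eta)\beta_t(1+2\eta)\,d\eta\geq\frac1{(2\pi)^3}\int_{-1/2}^{1/2}(1-4\eta^2)\,d\eta>0 .
\]

On $\C$, we work in the unit frame and take the Fourier transform in $x_2$. The Laplacian $\Box_k^\C$ becomes
\[
\tfrac12\Big(-\pa_{x_1}^2+\big(\xi+\tfrac k2x_1^2\big)^2-kx_1\Big),\qquad\xi\in\R .
\]
Let $\mathsf x$ be a standard Brownian bridge on $[0,1]$, and put $\mathsf U=\int_0^1\mathsf x$ and $\mathsf V=\int_0^1\mathsf x^4-(\int_0^1\mathsf x^2)^2\geq0$. Apply the Feynman--Kac formula and carry out the Gaussian integral in $\xi$. Using the symmetry $\mathsf x\mapsto-\mathsf x$, we get
\[
e^{-s\Box_k^\C}(0,0)=\frac{\mathcal G(k^2s^3)}{2\pi s},\qquad
\mathcal G(\sigma)=\mathbb E\Big[\cosh\big(\tfrac12\sqrt\sigma\,\mathsf U\big)e^{-\sigma\mathsf V/8}\Big].
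\]
The function $\mathcal G$ is positive and smooth on $[0,\infty)$. From the covariance $\min(s,s')-ss'$ of the bridge one finds
\[
\mathbb E\,\mathsf U^2=\tfrac1{12},\qquad\mathbb E\int_0^1\mathsf x^4=\tfrac1{10},\qquad\mathbb E\Big(\int_0^1\mathsf x^2\Big)^2=\tfrac1{36}+\tfrac1{45}=\tfrac1{20}.
\]
Thus $\mathcal G'(0)=\frac18(\frac1{12}-\frac1{20})=\frac1{240}$, and $\mathcal G$ is not constant. On the other hand, $e^{-s\Box_1^\C}(0,0)$ is non-increasing in $s$, so $\mathcal G(\sigma)=O(\sigma^{1/3})$ as $\sigma\to\infty$. Hence $\mathcal G$ is not a polynomial.

On $X$ we now have
\[
k^{-4}e^{-\frac tk\Box^0_{b,k}}(0,0)=\frac{b(t)}{2\pi t}\,\mathcal G(t^3/k).
\]
Let $\mathcal G_N$ be the Taylor polynomial of $\mathcal G$ at $0$ of degree $N-1$. By uniqueness of the coefficients, the remainder in \eqref{expansion} at the origin is $\frac{b(t)}{2\pi t}(\mathcal G-\mathcal G_N)(t^3/k)$. Choose $\sigma>0$ with $\mathcal G(\sigma)\neq\mathcal G_N(\sigma)$. For $t^3=\sigma k$ the remainder has absolute value at least $c/t=c\sigma^{-N}k^{-N}t^{3N-1}$.
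\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Let $\mathsf K_k$ be the normalized $L^\infty$ norm in the statement. Take $\kappa=1$ and $w=\rho_1(z)\rho_2(\theta)\be$, where $\rho_1,\rho_2$ are non-negative test functions of integral one. Then $\|\iota w\|_{L^1}=\eps^{n+d}(1+o(1))$, and $\iota w$ is supported in $W$ for large $k$. Proposition~\ref{taylor} needs no assumption on the Levi form, and it gives
\[
\liminf_{k\to\infty}\mathsf K_k\geq(e^{-tP_0^2}w\mid w)=\frac1{(2\pi)^d}\int|\hat\rho_2(\eta)|^2\big(e^{-tD_{B_p(\eta)}^2}\rho_1\be\mid\rho_1\be\big)\,d\eta .
\]
Let $\rho_1,\rho_2$ tend to Dirac masses, apply Fatou's lemma and \eqref{mehler}, and sum over $\be$. We obtain
\[
\liminf_{k\to\infty}\mathsf K_k\geq c\int_{\Sigma_p}\Tr_{\Lambda^q}M(t,B_p(\eta))\,d\eta .
\]
For the second kernel the same bound holds with $-t\pa_tM$ in place of $M$.

Suppose that $Y(q)$ fails at $p$. Then for some $\eta_0\neq0$ the form $-\cL_p^{\eta_0}$ has at most $q$ negative and at most $n-q$ positive eigenvalues. Let $\eta$ lie within distance one of the ray $\R_+\eta_0$. By the min-max principle, the eigenvalues $\mu_1\leq\dots\leq\mu_n$ of $B_p(\eta)$ satisfy $\mu_j\leq C$ for $j\leq q$ and $\mu_j\geq-C$ for $j>q$. The function $\beta_t$ is positive and increasing, so the product \eqref{entries} with $J=\{1,\dots,q\}$ is at least $\beta_t(-C)^n$. These $\eta$ form a set of infinite measure, and the integral diverges.

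If $Y'(q)$ fails, we can choose $\eta_0$ so that in addition $\cL_p^{\eta_0}$ is degenerate. Then some $\mu_j$ stays bounded on the same set. Since $-\pa_t\beta_t(\mu)=\mu^2/(4\sinh^2(t\mu/2))$ is positive and continuous, the negative of the $t$-derivative of the same product is also bounded below by a positive constant. The integral again diverges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} R. Beals, P. C. Greiner and N. K. Stanton, \emph{The heat equation on a CR manifold}, J. Differential Geom. 20 (1984), 343--387.

\bibitem{B87} J.-M. Bismut, \emph{Demailly's asymptotic Morse inequalities: a heat equation proof}, J. Funct. Anal. 72 (1987), 263--278.

\bibitem{BV89} J.-M. Bismut and E. Vasserot, \emph{The asymptotics of the Ray--Singer analytic torsion associated with high powers of a positive line bundle}, Comm. Math. Phys. 125 (1989), 355--367.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

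\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat, \emph{Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results}, Ann. H. Lebesgue 4 (2021), 897--971.

\bibitem{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. 72 (2006), 1--41.

\bibitem{D85} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), 189--229.

\bibitem{FK72} G. B. Folland and J. J. Kohn, \emph{The Neumann problem for the Cauchy--Riemann complex}, Ann. of Math. Studies 75, Princeton University Press, 1972.

\bibitem{G89} E. Getzler, \emph{An analogue of Demailly's inequality for strictly pseudoconvex CR manifolds}, J. Differential Geom. 29 (1989), 231--244.

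\bibitem{H3} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{HHS} C.-Y. Hsiao, R.-T. Huang and G. Shao, \emph{Heat kernel asymptotics and analytic torsion on non-degenerate CR manifolds}, arXiv:2509.19167.

\bibitem{HM12} C.-Y. Hsiao and G. Marinescu, \emph{Szeg\H{o} kernel asymptotics and Morse inequalities on CR manifolds}, Math. Z. 271 (2012), 509--553.

\bibitem{HMZ} C.-Y. Hsiao, G. Marinescu and W. Zhu, \emph{Semi-classical heat kernel asymptotics on complex manifolds with boundary}, arXiv:2606.18689.

\bibitem{HY} C.-Y. Hsiao and C. J. Yang, \emph{Semi-classical Szeg\H{o} kernel asymptotics on CR manifolds of high codimension}, arXiv:2610.25255.

\bibitem{HZ} C.-Y. Hsiao and W. Zhu, \emph{Heat kernel asymptotics for Kohn Laplacians on CR manifolds}, J. Funct. Anal. 284 (2023), 109755; arXiv:2106.09268.

\bibitem{K65} J. J. Kohn, \emph{Boundaries of complex manifolds}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 81--94.

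\bibitem{Ko} Yu. A. Kordyukov, \emph{Semiclassical asymptotic expansions for functions of the Bochner--Schr\"odinger operator}, arXiv:2205.09011.

\bibitem{LMMW} B. Liu, X. Ma, G. Marinescu and H. Wang, \emph{Heat kernel asymptotics for sequences of holomorphic line bundles}, arXiv:2612.02019.

\bibitem{MM07} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progress in Math. 254, Birkh\"auser, 2007.

\bibitem{MMZ} X. Ma, G. Marinescu and S. Zelditch, \emph{Scaling asymptotics of heat kernels of line bundles}, arXiv:1406.0201.

\bibitem{Mo} R. Montgomery, \emph{Hearing the zero locus of a magnetic field}, Comm. Math. Phys. 168 (1995), 651--675.

\end{thebibliography}

\end{document}
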